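\documentclass[aps,pra,reprint,amsmath,amssymb,longbibliography]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ntwo}{N_{2}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ip}[2]{\langle #1\vert #2\rangle}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{The optimal amplification factor of two-qubit binegativity is $(3+2\sqrt2)/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The binegativity of two qubits was recently found to increase by about $4\%$ in an example involving
local amplitude damping. We determine how large this violation of monotonicity can be. No operation that
completely preserves positivity of the partial transpose can multiply the binegativity, or its average over
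outcomes, by more than $(3+2\sqrt2)/4\approx1.457$. Amplitude damping of one qubit approaches this factor
on full-rank states, and produces an increase for every damping probability strictly between $0$ and $1$.
In contrast, independent unital channels on the two qubits never increase the binegativity of any state.
We also show that no nonconstant reweighting of the negativity by the entanglement of the negative
eigenvector is a monotone. Finally, we prove the lower bounds on the binegativity conjectured by Girard
and Gour and disprove their conjectured upper bound.
\end{abstract}
\maketitle

\section{Introduction}
The basic requirement on a measure of entanglement is that local operations and classical communication
(LOCC) cannot raise its average value~\cite{Vidal2000}. The concurrence and the negativity meet this
requirement and can be evaluated for every two-qubit state~\cite{Wootters1998,VidalWerner2002}.
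Girard and Gour introduced a third computable quantity, the binegativity. On numerical grounds they
conjectured its monotonicity under LOCC and positive-partial-transpose-preserving (PPT) channels,
together with several bounds relating it to the other two~\cite{GirardGour2017}.

Sazim and Awasthi found no violation for one family of states under amplitude damping, phase damping,
and depolarizing noise~\cite{SazimAwasthi2018}. Zong, Song, and Yang then refuted
monotonicity~\cite{Zong2026}. Their main example is a full-rank state whose binegativity is multiplied by
$2704/2601\approx1.040$ when one qubit is damped with probability $253/289$. They also gave a one-way
LOCC protocol for a family of states, for which their formulas yield factors approaching
$64/45\approx1.422$. Monotonicity of the negativity only excludes factors of $2$ or more.
These results leave open how large the violation can be, whether the other two noise models can cause it,
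and whether a modified definition avoids it.

This paper answers these three questions. Our main result is that the supremum of the amplification factor is
\begin{equation}
 \kappa=\frac{3+2\sqrt2}{4}=1.4571\ldots
 \label{eq:kappa}
\end{equation}
The value is the same for amplitude damping of one qubit, for LOCC, and for PPT operations, with or without
averaging over outcomes. The lower bound uses the class of states and the channel of Ref.~\cite{Zong2026},
in a limit near the boundary of the separable set. The upper bound holds for all states.

We then prove that the monotonicity conjecture is true for local unital channels, which include phase damping
and depolarizing noise. We also show that changing the weight given to the negative eigenvector cannot
produce a new monotone. The appendix settles the bounds conjectured in Ref.~\cite{GirardGour2017}.

\section{Preliminaries}
We write $X^\Gamma$ for the transpose of $X$ on Bob's qubit, and $X_-=(|X|-X)/2$ for Hermitian $X$.
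The negativity of a state is $N(\rho)=\|\rho^\Gamma\|_1-1$, and its binegativity is~\cite{GirardGour2017}
\begin{equation}
 \Ntwo(\rho)=\Tr[(\rho^\Gamma)_-]
 +2\Tr\!\left[\left(((\rho^\Gamma)_-)^\Gamma\right)_-\right].
 \label{eq:def}
\end{equation}
Both quantities, and the concurrence $C$, are extended to unnormalized states by homogeneity.
They are continuous and invariant under local unitaries and under exchange of the qubits.

A two-qubit operator $R\geq0$ is separable if and only if $R^\Gamma\geq0$~\cite{Horodecki1996}.
If $\rho$ is entangled, $\rho^\Gamma$ has a single negative eigenvalue $-t$, of multiplicity
one~\cite{Verstraete2001}. We call the associated unit vector $\ket v$ the negative eigenvector and put
$\gamma=C(v)=2|\det v|$, where $\det v=v_{00}v_{11}-v_{01}v_{10}$.
Then~\cite{GirardGour2017,SazimAwasthi2018}
\begin{equation}
 N(\rho)=2t,\qquad \Ntwo(\rho)=t(1+\gamma).
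 \label{eq:spectral}
\end{equation}
Since $\rho^\Gamma$ has nonnegative expectation on product vectors, $\gamma>0$. Hence
$N/2<\Ntwo\leq N$ for entangled states. The operator $(\proj v)^\Gamma$ has smallest eigenvalue
$-\gamma/2$ and trace norm $1+\gamma$.

A PPT instrument is a family of maps $\Lambda_j$ whose sum preserves the trace, such that each $\Lambda_j$
and each $\widetilde\Lambda_j=\Gamma\circ\Lambda_j\circ\Gamma$ is completely positive.
All inputs and outputs in this paper are two-qubit systems. Every LOCC protocol defines a PPT instrument,
and a PPT channel is an instrument with one outcome. By homogeneity, the average binegativity after
the instrument is $\sum_j\Ntwo(\Lambda_j(\rho))$.

As in Ref.~\cite{Zong2026}, our examples are built from operators
\begin{equation}
 R=\begin{pmatrix}
 a&0&0&w\\0&b&0&0\\0&0&c&0\\w&0&0&d
 \end{pmatrix}\geq0,\qquad w>0,
 \label{eq:X}
\end{equation}
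written in the basis $00,01,10,11$. The partial transpose is the direct sum of $a$, $d$, and the central block
$\left(\begin{smallmatrix}b&w\\w&c\end{smallmatrix}\right)$. Thus $R$ is entangled exactly when $w^2>bc$.
In that case, with $s=\sqrt{(b-c)^2+4w^2}$,
\begin{equation}
 t=\frac{s-b-c}{2}=\frac{2(w^2-bc)}{s+b+c},\qquad \gamma=\frac{2w}{s}.
 \label{eq:block}
\end{equation}

\section{An optimal family under local amplitude damping}
\label{sec:AD}
Amplitude damping with probability $\eta\in(0,1)$ has Kraus operators $\diag(1,z)$ and
$\sqrt\eta\,\ket0\bra1$, where $z=\sqrt{1-\eta}$. Let $\mathcal A_\eta$ denote its action on Alice's qubit.
It preserves the form of Eq.~\eqref{eq:X} and maps
\begin{equation}
 (a,b,c,d,w)\mapsto(a+\eta c,\;b+\eta d,\;z^2c,\;z^2d,\;zw).
 \label{eq:AD}
\end{equation}
It also preserves full rank, because the first Kraus operator is invertible.

We begin with an exact example. Take $z=1/100$ and
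\begin{align}
 a&=10^{13},\qquad b=9709,\qquad c=619947709,\notag\\
 d&=1,\qquad w=2489751.
 \label{eq:input}
\end{align}
Here $ad>w^2$, so $R>0$. The central block has eigenvector $(249,-1)$ with eigenvalue $-290$.
After damping, its entries are exactly $b=9709.9999$, $c=61994.7709$, and $w=24897.51$, and it has
eigenvector $(5,-2)$ with eigenvalue $-249.0041$. The factor $1+\gamma$ changes from $62500/62002$ to $49/29$.
The trace is unchanged, so for $\rho=R/\Tr R$,
\begin{equation}
 \frac{\Ntwo(\mathcal A_\eta(\rho))}{\Ntwo(\rho)}
 =\frac{249.0041}{290}\cdot\frac{49}{29}\cdot\frac{62002}{62500}>1.439.
 \label{eq:gain}
\end{equation}
This exceeds the factor of every example in Ref.~\cite{Zong2026}, including those that use communication.

To approach $\kappa$, fix any $\eta\in(0,1)$. For $0<k<1$ and $0<\epsilon<1$, let $R_\epsilon$ have entries
\begin{equation}
 (a,b,c,d,w)=(4\epsilon^{-2},\;k^2,\;1,\;\epsilon^2,\;k+\epsilon).
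 \label{eq:family}
\end{equation}
Again $R_\epsilon>0$, since $ad=4>w^2$. The quantity $w^2-bc$ equals $2k\epsilon+\epsilon^2$ at the input and
$z^2(2k\epsilon+z^2\epsilon^2)$ at the output. As $\epsilon\to0$, both $s$ and $b+c$ tend to $k^2+1$ at the
input and to $k^2+z^2$ at the output. Equations~\eqref{eq:spectral} and~\eqref{eq:block} therefore give
\begin{align}
 \Ntwo(R_\epsilon)&=2k\epsilon\,\psi(k)+o(\epsilon),\notag\\
 \Ntwo(\mathcal A_\eta(R_\epsilon))&=2k\epsilon\,\psi(k/z)+o(\epsilon),
\end{align}
where
\begin{equation}
 \psi(k)=\left(\frac{1+k}{1+k^2}\right)^2.
\end{equation}
The derivative of $\psi$ has the sign of $1-2k-k^2$. Hence $\psi$ increases strictly from $\psi(0)=1$ to
$\psi(k_0)=\kappa$, where $k_0=\sqrt2-1$. Choosing $k=k_0z$, we find
\begin{equation}
 \lim_{\epsilon\to0}\frac{\Ntwo(\mathcal A_\eta(R_\epsilon))}{\Ntwo(R_\epsilon)}
 =\frac{\kappa}{\psi(k_0\sqrt{1-\eta})}>1.
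 \label{eq:limit}
\end{equation}
Thus every amplitude damping channel with $0<\eta<1$ increases the binegativity of some full-rank state.
Moreover, the limit in Eq.~\eqref{eq:limit} tends to $\kappa$ as $\eta\to1$.

In this regime the negative eigenvector of the input is almost a product vector. Damping raises
$1+\gamma$ from $1$ to $1+1/\sqrt2$, while a fraction $(2+\sqrt2)/4$ of the negativity survives.
The product of these two numbers is $\kappa$. We next show that no operation achieves a better trade-off.

\section{A matching upper bound}
\label{sec:bound}
We prove that every two-qubit state $\rho$ and every PPT instrument satisfy
\begin{equation}
 \sum_j\Ntwo(\Lambda_j(\rho))\leq
 \frac14\left(\sqrt{N(\rho)}+\sqrt{\Ntwo(\rho)}\right)^2.
 \label{eq:main}
\end{equation}
A separable input has separable outputs, so we assume that $\rho$ is entangled.

The first step is an overlap estimate. For any state $\tau$ and any unit vector $\ket y$, we claim that
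\begin{equation}
 [1+C(y)]\bra y\tau\ket y\leq\phi(N(\tau)),
 \label{eq:overlap}
\end{equation}
where
\begin{equation}
 \phi(x)=\frac12\left(1+\sqrt{\frac{1+x}{2}}\right)^2.
\end{equation}
Let $\ket\Phi$ be the maximally entangled vector with the same Schmidt bases as $\ket y$, so that
$2|\ip\Phi y|^2=1+C(y)$. Since $(\proj\Phi)^\Gamma$ has operator norm $1/2$,
\begin{equation}
 F:=\bra\Phi\tau\ket\Phi\leq\frac12\|\tau^\Gamma\|_1=\frac{1+N(\tau)}2.
 \label{eq:F}
\end{equation}
We also use
\begin{equation}
 |\ip\Phi y|^2+\bra y\tau\ket y\leq1+\sqrt F,
 \label{eq:sum}
\end{equation}
a special case of a known fidelity inequality~\cite{SpekkensRudolph2001,NayakShor2003}.
To verify it, write $\proj\Phi+\tau=KK^\dagger$ with the block row $K=(\ket\Phi,\sqrt\tau)$.
The block-diagonal part of $K^\dagger K$ has norm $1$ and the off-diagonal part has norm $\sqrt F$, so
$\|KK^\dagger\|\leq1+\sqrt F$. The product of the two terms in Eq.~\eqref{eq:sum} is then at most
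$(1+\sqrt F)^2/4$. Together with Eq.~\eqref{eq:F}, this proves Eq.~\eqref{eq:overlap}.

The second step applies the transposed instrument to the negative eigenvector. Write
$\widetilde\Lambda_j(\proj v)=p_j\tau_j$, where the $\tau_j$ are states and the $p_j$ sum to $1$.
From $\rho^\Gamma\geq-t\proj v$ we obtain
\begin{equation}
 \Lambda_j(\rho)^\Gamma=\widetilde\Lambda_j(\rho^\Gamma)\geq-tp_j\tau_j.
\end{equation}
If $\Lambda_j(\rho)$ is entangled with negative eigenvector $\ket{y_j}$, the modulus of its negative eigenvalue
is thus at most $tp_j\bra{y_j}\tau_j\ket{y_j}$. By Eqs.~\eqref{eq:spectral} and~\eqref{eq:overlap},
\begin{equation}
 \Ntwo(\Lambda_j(\rho))\leq tp_j\,\phi(N(\tau_j)).
 \label{eq:branch}
\end{equation}
This also holds for a separable branch, where the left side vanishes.

It remains to sum over the branches. Put $Z=(\proj v)^\Gamma$, so that $p_j\tau_j^\Gamma=\Lambda_j(Z)$.
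As in the usual proof that negativity is a monotone~\cite{VidalWerner2002,Plenio2005},
\begin{equation}
 \sum_jp_j\|\tau_j^\Gamma\|_1\leq\sum_j\Tr\Lambda_j(|Z|)=1+\gamma,
\end{equation}
that is, $\sum_jp_jN(\tau_j)\leq\gamma$. Expanding the square shows that $\phi$ is concave and increasing.
Jensen's inequality and Eq.~\eqref{eq:branch} now give
\begin{equation}
 \sum_j\Ntwo(\Lambda_j(\rho))\leq t\phi(\gamma)
 =\frac14\left(\sqrt{2t}+\sqrt{t(1+\gamma)}\right)^2,
\end{equation}
which is Eq.~\eqref{eq:main}.

Dividing by $\Ntwo(\rho)$ and using $\gamma>0$, we obtain
\begin{equation}
 \frac{\sum_j\Ntwo(\Lambda_j(\rho))}{\Ntwo(\rho)}
 \leq\frac14\left(1+\sqrt{\frac2{1+\gamma}}\right)^2<\kappa.
 \label{eq:ratio}
\end{equation}
Combining this with Eq.~\eqref{eq:limit} proves our main result:
\begin{equation}
 \sup_{\rho,\{\Lambda_j\}}\frac{\sum_j\Ntwo(\Lambda_j(\rho))}{\Ntwo(\rho)}
 =\sup_{\rho,\eta}\frac{\Ntwo(\mathcal A_\eta(\rho))}{\Ntwo(\rho)}=\kappa.
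 \label{eq:sharp}
\end{equation}
Here $\rho$ ranges over entangled states, and neither supremum is attained.

For $\gamma=1$, Eq.~\eqref{eq:ratio} reduces to the observation of Ref.~\cite{Zong2026} that inputs with
$\Ntwo=N$ cannot gain binegativity. It also explains why the states of Sec.~\ref{sec:AD} are weakly entangled.
A factor near $\kappa$ requires small $\gamma$, and $-t=\Tr(\rho Z)\geq-\gamma/2$ gives $N(\rho)\leq\gamma$.

\section{Monotonicity under local unital channels}
\label{sec:unital}
A channel is unital if it maps the identity to itself. We now prove that
\begin{equation}
 \Ntwo\bigl((\mathcal E\otimes\mathcal E')(\rho)\bigr)\leq\Ntwo(\rho)
 \label{eq:unital}
\end{equation}
for all unital qubit channels $\mathcal E,\mathcal E'$ and all two-qubit states $\rho$.
Let $T$ be a reflection of Alice's Bloch ball in a plane through the origin, extended linearly to two-qubit
operators. We first show that the derivative of $\Ntwo$ at an entangled state $\rho$, in the direction
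$T(\rho)-\rho$, is negative. We then integrate along a path made of such directions.

Expand the negative eigenvector in its Schmidt bases, and define an orthogonal vector $\ket u$:
\begin{align}
 \ket v&=\cos\theta\ket{00}+\sin\theta\ket{11},\notag\\
 \ket u&=-\sin\theta\ket{00}+\cos\theta\ket{11}.
\end{align}
Here $0<\theta\leq\pi/4$ and $\gamma=\sin2\theta$. Put $\beta=\cos2\theta$ and
\begin{equation}
 P=I+\rho^\Gamma/t.
\end{equation}
Then $P\geq0$, and its kernel is spanned by $\ket v$. Let $\ket g$ be the solution of $P\ket g=\ket u$ that is
orthogonal to $\ket v$. With $m=\ip ug=\bra gP\ket g>0$, it has the form
\begin{equation}
 \ket g=m\ket u+g_{01}\ket{01}+g_{10}\ket{10}.
 \label{eq:g}
\end{equation}
We write $n=\|g\|$.

Suppose that $\rho^\Gamma$ varies with derivative $Y$. The eigenvalue $-t$ is simple, so $t$ and $\ket v$ vary
smoothly, and we may take $\ip v{\dot v}=0$. Differentiating the eigenvalue equation gives
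$(Y+\dot t)\ket v+tP\ket{\dot v}=0$. Hence $\dot t=-\bra vY\ket v$ and $t\ip u{\dot v}=-\bra gY\ket v$.
Since $\sin\theta\ket{00}+\cos\theta\ket{11}=\gamma\ket v+\beta\ket u$, differentiating $\gamma=2|\det v|$ gives
$\dot\gamma=2\beta\re\ip u{\dot v}$. Therefore $\dot N_2=-\Tr(WY)$, where
\begin{equation}
 W=(1+\gamma)\proj v+\beta\bigl(\ket g\bra v+\ket v\bra g\bigr).
\end{equation}
For the direction $T(\rho)-\rho$ we have $Y=t[T(P)-P]$. As $P\ket v=0$ implies $\Tr(WP)=0$,
\begin{equation}
 \dot N_2=-t\Tr[W\,T(P)].
 \label{eq:derivative}
\end{equation}
We show that this trace is positive in three steps.

First, positivity of $\rho$ limits the size of $\ket g$. The polynomial
\begin{equation}
 \det(g+\lambda v)=\tfrac12\gamma\lambda^2+\beta m\lambda+\det g
\end{equation}
has roots summing to $-2\beta m/\gamma$, so one root satisfies $|\lambda|\geq\beta m/\gamma$.
For this root $\ket g+\lambda\ket v$ is a product vector. The expectation of $P-I=\rho^\Gamma/t$ on it is
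therefore nonnegative, which reads $m-n^2-|\lambda|^2\geq0$. It follows that
\begin{equation}
 \beta^2n^2\leq\beta^2m-\frac{(\beta^2m)^2}{\gamma^2}\leq\frac{\gamma^2}4.
 \label{eq:n}
\end{equation}

Second, we bound the partial trace of $W$. Let $V=\Tr_A\proj v=\diag(\cos^2\theta,\sin^2\theta)$.
By Eq.~\eqref{eq:g},
\begin{multline}
 V^{-1/2}\Tr_A\bigl(\ket g\bra v+\ket v\bra g\bigr)V^{-1/2}\\
 =\begin{pmatrix}-2m\tan\theta&h\\h^*&2m\cot\theta\end{pmatrix},
\end{multline}
where $h=2(g_{10}\sin\theta+g_{01}^*\cos\theta)/\gamma$. The Cauchy--Schwarz inequality gives
$|h|^2\leq4(n^2-m^2)/\gamma^2$. The smaller eigenvalue of this matrix is thus
\begin{equation}
 \frac{2\beta m}\gamma-\sqrt{\frac{4m^2}{\gamma^2}+|h|^2}\geq\frac{2(\beta m-n)}\gamma.
\end{equation}
Since $2\beta n/\gamma\leq1$ by Eq.~\eqref{eq:n}, we conclude that
\begin{equation}
 \Tr_AW\geq\omega V,\qquad \omega=\gamma+\frac{2\beta^2m}\gamma.
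 \label{eq:omega}
\end{equation}

Third, $P$ is separable, because $P\geq0$ and $P^\Gamma=I+\rho/t\geq0$.
(Ishizaka proved the deeper fact that the positive part of $\rho^\Gamma$ is separable~\cite{Ishizaka2004},
which is not needed here.) Write
\begin{equation}
 P=\sum_i\proj{a_i}\otimes\proj{f_i},
\end{equation}
with $\|a_i\|=1$ and $f_i\neq0$. Define vectors of Alice's qubit by
$\ket{v_i}=(I\otimes\bra{f_i})\ket v$ and $\ket{g_i}=(I\otimes\bra{f_i})\ket g$.
Each $\ket{v_i}$ is nonzero because $\ket v$ is entangled, and it is orthogonal to $\ket{a_i}$ because
$\bra vP\ket v=0$. We can therefore expand
\begin{equation}
 \ket{g_i}=\zeta_i\ket{v_i}+\xi_i\ket{a_i},\qquad \sum_i|\xi_i|^2=\bra gP\ket g=m.
\end{equation}
Taking the expectation of Eq.~\eqref{eq:omega} on $\ket{f_i}$ gives $1+\gamma+2\beta\re\zeta_i\geq\omega$.

The reflection maps $\proj{a_i}$ to a pure state $\proj{a_i'}$. With $x_i=\ip{a_i'}{v_i}$, we obtain
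\begin{align}
 \bra{a_i'f_i}W\ket{a_i'f_i}
 &=(1+\gamma+2\beta\re\zeta_i)|x_i|^2\notag\\
 &\quad+2\beta\re\bigl(\xi_i\ip{a_i'}{a_i}x_i^*\bigr)\notag\\
 &\geq\omega|x_i|^2-2\beta|\xi_i||x_i|.
 \label{eq:term}
\end{align}
A reflection is a transposition followed by a unitary conjugation. Hence $T(\rho^\Gamma)$ is unitarily
equivalent to the full transpose of $\rho$, and $T(P)\geq I$. In particular,
$E:=\sum_i|x_i|^2=\bra vT(P)\ket v\geq1$. Summing Eq.~\eqref{eq:term} and applying the Cauchy--Schwarz inequality,
\begin{equation}
 \Tr[W\,T(P)]\geq\omega E-2\beta\sqrt{mE}\geq E\bigl(\omega-2\beta\sqrt m\bigr).
\end{equation}
The last factor equals $\gamma/2+(\gamma-2\beta\sqrt m)^2/(2\gamma)>0$. The derivative in
Eq.~\eqref{eq:derivative} is therefore negative.

We can now prove Eq.~\eqref{eq:unital}. By the symmetry between the qubits, it is enough to treat a channel
$\mathcal E$ on Alice's side. Up to unitaries before and after, a unital qubit channel is a Pauli channel
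$X\mapsto\sum_{l=0}^3p_l\sigma_lX\sigma_l$ with $\sigma_0=I$~\cite{KingRuskai2001}. Absorbing a Pauli matrix into
one of the unitaries, we may assume that $p_0$ is the largest weight. If $p_0\leq1/2$, the channel is
entanglement breaking~\cite{Ruskai2003} and the output has zero binegativity. Otherwise $\mathcal E$ multiplies
$\sigma_l$ by $\lambda_l=2(p_0+p_l)-1\in(0,1]$ for $l=1,2,3$.

Let $T_l$ be the reflection that changes the sign of $\sigma_l$ alone. For $0\leq r\leq1$, set
$\rho_r=(1-r)\rho+r(\mathcal E\otimes\mathrm{id})(\rho)$. Comparing Alice's Pauli components shows that
\begin{equation}
 \frac{d\rho_r}{dr}=\sum_{l=1}^3\frac{1-\lambda_l}{2(1-r+r\lambda_l)}\bigl[T_l(\rho_r)-\rho_r\bigr].
\end{equation}
All three coefficients are nonnegative. Thus the continuous nonnegative function $\Ntwo(\rho_r)$ has a
nonpositive derivative wherever it is positive. It is therefore nonincreasing, which proves
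Eq.~\eqref{eq:unital}.

The decay reported in Ref.~\cite{SazimAwasthi2018} under phase damping and depolarizing noise thus holds for
every initial state. Of the three noise models studied there, only amplitude damping violates monotonicity.

\section{A family of counterexamples for other weights}
\label{sec:weights}
Equation~\eqref{eq:spectral} suggests replacing $1+\gamma$ by another weight. For an arbitrary function
$f:(0,1]\to[0,\infty)$, define
\begin{equation}
 M_f(\rho)=t\,f(\gamma)
\end{equation}
on entangled states, and $M_f=0$ on separable states. This includes every nonnegative combination of the two
terms in Eq.~\eqref{eq:def}. We show that $M_f$ is monotonic under LOCC channels only if $f$ is constant,
in which case it is a multiple of the negativity.

For $0<\theta\leq\pi/4$, let $\ket{v_\theta}=\cos\theta\ket{01}-\sin\theta\ket{10}$ and
$\ket{u_\theta}=\sin\theta\ket{01}+\cos\theta\ket{10}$. For two such angles $\theta,\theta'$, consider the
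central blocks
\begin{align}
 H&=\cot^2\theta\,\proj{u_\theta}-\proj{v_\theta},\notag\\
 H'&=\mu\proj{u_{\theta'}}-t'\proj{v_{\theta'}},
\end{align}
where
\begin{equation}
 0<t'<-\bra{v_{\theta'}}H\ket{v_{\theta'}}=1-\frac{\sin^2(\theta-\theta')}{\sin^2\theta}.
 \label{eq:tprime}
\end{equation}
The block $H$ has $b=0$, $c=\cot^2\theta-1\geq0$, and $w=\cot\theta$. Setting $a=d=w$ completes it to an
operator $R\geq0$ as in Eq.~\eqref{eq:X}.

By Eq.~\eqref{eq:tprime}, $H'-H$ has positive expectation on $\ket{v_{\theta'}}$. For large $\mu$ it is
therefore positive definite, and its off-diagonal entry is positive. Complete it in the same way to an
operator $S$. Both $S$ and $S^\Gamma$ are positive semidefinite, so $S$ is separable. For $L>0$, define
\begin{equation}
 \rho_L=\frac{R+L\proj{00}}{\Tr R+L},\qquad
 \rho_L'=\frac{R+S+L\proj{00}}{\Tr(R+S)+L}.
\end{equation}
The state $\rho_L'$ is obtained from $\rho_L$ by substituting the separable state $S/\Tr S$ with probability
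$\Tr S/[\Tr(R+S)+L]$. This is an LOCC channel. The central block of $R+S$ is $H'$, so as $L\to\infty$,
\begin{equation}
 LM_f(\rho_L)\to f(\sin2\theta),\quad LM_f(\rho_L')\to t'f(\sin2\theta').
\end{equation}
Monotonicity of $M_f$ therefore requires
\begin{equation}
 f(\sin2\theta)\geq\left[1-\frac{\sin^2(\theta-\theta')}{\sin^2\theta}\right]f(\sin2\theta')
 \label{eq:step}
\end{equation}
whenever the bracket is positive.

Now take any two angles, and let $\theta_0>0$ be the smaller one. Divide the interval between them into $J$
equal steps and apply Eq.~\eqref{eq:step} to each. For large $J$ this gives
\begin{equation}
 f(\sin2\theta)\geq\left(1-\frac1{J^2\sin^2\theta_0}\right)^Jf(\sin2\theta').
\end{equation}
The prefactor tends to $1$ as $J\to\infty$. Exchanging the two angles then shows that $f$ is constant.

For the binegativity itself, Eq.~\eqref{eq:step} fails whenever $\theta<\pi/4$ and $\theta'$ is slightly larger
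than $\theta$. Indeed, $1+\sin2\theta'$ grows to first order in $\theta'-\theta$, while the bracket decreases
only to second order. Hence counterexamples exist at every value of $\Ntwo/N$ in $(1/2,1)$. The value $1$,
identified in Ref.~\cite{Zong2026}, is the only one that rules out an increase.

\section{Concluding remarks}
We have determined the exact extent to which the two-qubit binegativity fails to be a monotone in relative terms.
PPT operations multiply its average by less than $(3+2\sqrt2)/4$, and amplitude damping of one qubit comes
arbitrarily close to this factor. Local unital channels never increase it, and no nonconstant choice of the
eigenvector weight gives an LOCC monotone. We have not determined the optimal factor at a fixed damping
probability or the largest absolute increase.

\appendix
\section{The conjectured bounds in terms of concurrence and negativity}
For an entangled state with concurrence $C$ and negativity $N$, Girard and Gour conjectured
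that~\cite{GirardGour2017}
\begin{equation}
 \ell(C)\leq\Ntwo\leq\frac N2\,\frac{(C+N)^2}{C^2+N^2},
 \label{eq:GG}
\end{equation}
where
\begin{equation}
 \ell(x)=\frac{N(1+N)(x+N)}{(x+N)^2+2x(1-x)}.
\end{equation}
They also conjectured that the states $\chi_p=p\proj{\Phi^+}+(1-p)\proj{10}$, with
$\ket{\Phi^+}=(\ket{00}+\ket{11})/\sqrt2$, minimize $\Ntwo$ at fixed negativity and at fixed concurrence.
We prove the three lower bounds and disprove the upper bound. We use the known range~\cite{Verstraete2001}
\begin{equation}
 N\leq C\leq C_N:=\sqrt{2N(1+N)}-N,
 \label{eq:range}
\end{equation}
whose right endpoint is attained by $\chi_p$, with $C=C_N=p$.

Apply local unitaries so that the negative eigenvector is the vector $\ket{v_\theta}$ of Sec.~\ref{sec:weights}.
Then average the state over $e^{i\alpha\sigma_3}\otimes e^{-i\alpha\sigma_3}$, with $\alpha$ uniform.
This removes the entries of $\rho^\Gamma$ that connect the blocks $\{00\}$, $\{01,10\}$, and $\{11\}$.
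The result has the form of Eq.~\eqref{eq:X}, with the same $t$ and $\ket{v_\theta}$, and hence the same $N$ and
$\Ntwo$. Its concurrence $C_0=2(w-\sqrt{bc})$ satisfies $N\leq C_0\leq C$, since the averaging is LOCC.

Equation~\eqref{eq:block} gives $b+c=s-N$ and $2w=\gamma s$. Computing $4(w^2-bc)$ in two ways yields
$C_0(2\gamma s-C_0)=N(2s-N)$, or
\begin{equation}
 2s(\gamma C_0-N)=C_0^2-N^2\geq0.
\end{equation}
Positivity implies $a+d\geq2w$, so unit trace implies $s(1+\gamma)\leq1+N$. Therefore
\begin{equation}
 2(1+N)(\gamma C_0-N)\geq(1+\gamma)(C_0^2-N^2).
\end{equation}
Solving for $1+\gamma$ gives $\Ntwo\geq\ell(C_0)$. The derivative $\ell'(x)$ has the sign of
$(x+N)^2-2N(1+N)$, so $\ell$ decreases on $[N,C_N]$. Consequently,
\begin{equation}
 \Ntwo\geq\ell(C_0)\geq\ell(C)\geq\ell(C_N),
\end{equation}
which proves the lower bound in Eq.~\eqref{eq:GG}. Every step is an equality for $\chi_p$ with $p=C_N$, so this
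state minimizes $\Ntwo$ at fixed negativity. By Eq.~\eqref{eq:block}, both $t$ and $\gamma$ increase with $p$
along the family $\chi_p$. Since $C_N\geq C$, we also obtain $\Ntwo\geq\Ntwo(\chi_C)$, which is the bound at
fixed concurrence.

For the upper bound, let $0<\epsilon<1$ and consider $Q=\sum_{i=1}^3\proj{y_i}$, where
\begin{align}
 \ket{y_1}&=\epsilon^{-2}\ket{00}+2\epsilon^2\ket{11},\notag\\
 \ket{y_2}&=\ket{01}+\epsilon\ket{11},\qquad \ket{y_3}=\ket{10}.
\end{align}
Normalization is unnecessary because that bound is homogeneous. We have
\begin{equation}
 Q^\Gamma=\epsilon^{-4}\oplus
 \begin{pmatrix}1&2&\epsilon\\2&1&0\\\epsilon&0&\epsilon^2+4\epsilon^4\end{pmatrix}.
\end{equation}
As $\epsilon\to0$, the negative eigenvalue tends to $-1$ and its eigenvector tends to
$(\ket{01}-\ket{10})/\sqrt2$. Thus $N(Q)\to2$ and $\Ntwo(Q)\to2$.

By Wootters' formula~\cite{Wootters1998}, $C(Q)=\max\{0,s_1-s_2-s_3\}$, where $s_1\geq s_2\geq s_3$ are the
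singular values of
\begin{equation}
 \bigl[-y_i^{\mathsf T}(\sigma_2\otimes\sigma_2)y_j\bigr]_{ij}
 =\begin{pmatrix}4&\epsilon^{-1}&0\\\epsilon^{-1}&0&-1\\0&-1&0\end{pmatrix}.
\end{equation}
This real symmetric matrix has characteristic polynomial $\lambda^3-4\lambda^2-(1+\epsilon^{-2})\lambda+4$,
which is positive at $0$ and negative at $4\epsilon^2$. Its roots therefore satisfy
$\lambda_1>4\epsilon^2>\lambda_2>0>\lambda_3$, and they sum to $4$. Hence
\begin{equation}
 C(Q)=\lambda_1-\lambda_2+\lambda_3=4-2\lambda_2\to4.
\end{equation}
The right side of Eq.~\eqref{eq:GG} then tends to $9/5$, whereas $\Ntwo(Q)\to2$. The conjectured upper bound
fails for all sufficiently small $\epsilon$.

\end{document}
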